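\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The threshold for relevant sampling]{The sharp threshold for relevant sampling in shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relevant sampling, shift-invariant spaces, sharp thresholds, large deviations.}
\subjclass[2020]{94A20, 42C15, 60B20, 60F10.}

\begin{abstract}
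Let $V\subset{\rm L}^2(\R^n)$ be a shift-invariant space with bounded reproducing kernel, and let $V_{R,\delta}$ consist of the functions having all but a fraction $\delta$ of their energy in a cube of side length $R$. We determine the number of independent uniform samples needed for a sampling inequality on $V_{R,\delta}$ with normalized bounds $1-\delta-\nu$ and $1+\nu$. For all $\delta,\nu>0$ with $\delta+\nu<1$ there is a sharp threshold at $c_V(\nu)R^n\log R^n$, and $c_V(\nu)$ is given by an extremal problem with an entropy constraint. No decay or smoothness is assumed. In particular the logarithmic factor is necessary, as Bass and Gr\"ochenig expected. Under a compactness condition, which holds in the setting of F\"uhr and Xian, we also find the limit of the optimal lower sampling bound for every $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

A sampling inequality says that the energy of a signal is comparable to the sum of the squares of its samples. The standard signal models for such inequalities are the bandlimited functions and, more generally, the shift-invariant spaces $V\subset{\rm L}^2(\R^n)$; see \cite{AG}. Random points tend to leave arbitrarily large holes in $\R^n$, and so fail to sample all of $V$. Bass and Gr\"ochenig \cite{BG10,BG13} therefore proposed \emph{relevant sampling}: one draws $x_1,\dots,x_s$ independently and uniformly from $C_R=[-R/2,R/2]^n$, and considers only the set
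\[
V_{R,\delta}=\Big\{f\in V:\int_{C_R}|f(x)|^2dx\ge(1-\delta)\|f\|_2^2\Big\}.
\]
The problem is to find how large $s$ must be in order that
\begin{equation}\label{eq:samp}
\forall f\in V_{R,\delta}:\quad(1-\delta-\nu)\frac{s}{R^n}\|f\|_2^2\le\sum_{j=1}^s|f(x_j)|^2\le(1+\nu)\frac{s}{R^n}\|f\|_2^2 .
\end{equation}

For bandlimited functions, \eqref{eq:samp} was obtained in \cite{BG10} from $O(R^{2n})$ samples. In \cite{BG13} the number was reduced to $O(R^n\log R^n)$, for small $\delta$ and with weaker sampling bounds, and the authors expressed the expectation that this order is optimal. F\"uhr and Xian \cite{FX} extended that theorem to finitely generated spaces with a bounded kernel, a Plancherel--P\'olya inequality with constant $C_2$, and polynomially decaying generators. They use $O(R^n\log R^{n^2/\alpha'})$ samples, where $\alpha'\le n$ measures the decay. Their lower bound has $\frac12-\delta-\nu-12\delta C_2$ in place of $1-\delta-\nu$, and their upper bound is of order $s$ rather than $s/R^n$.

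Later work has enlarged the class of spaces. Li, Sun and Xian \cite{LSX} obtain weighted inequalities from $O(|\Omega|\log|\Omega|)$ samples of a domain $\Omega$, for subspaces of ${\rm L}^p$ with a localized H\"older continuous kernel. Patel and Sivananthan \cite{PS} remove the regularity condition and use $O(|\Omega|\log^3|\Omega|)$ samples. Raj and Sivananthan \cite{RS} reach the order $|\Omega|\log|\Omega|$ in Orlicz spaces on groups, under oscillation estimates. These results are sufficient conditions, and we know of no matching necessary one.

In this paper we find the number of samples required for \eqref{eq:samp} up to a factor $1+o(1)$, in the full range $\delta+\nu<1$, assuming only that the kernel is bounded. Matrix concentration inequalities give the right order, but in general the wrong constant. Our main tool is Theorem~\ref{thm:red}, which shows that the extreme eigenvalues of the sampling operator behave as if $V$ contained only $O(R^n)$ unit vectors. We do not study the width of the threshold, nor ${\rm L}^p$ with $p\ne2$.

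The closest precedent for the form of our answer is the theorem of Sen and Vir\'ag \cite{SV}, which expresses the top eigenvalue of a random Toeplitz matrix by the $2\to4$ norm of the sine kernel. That norm reappears here for bandlimited functions as $\nu\to0$. Their proof is a block decomposition based on the decay of the kernel, which is not available to us. The principle that the extreme is attained at the best local deviation of affordable entropy is familiar from the Erd\H os--R\'enyi law \cite{ER} and the Anderson model \cite{GKM}.

Section 2 contains the results and examples. Section 3 collects estimates for the localization operator and its sampled version, and Section 4 carries out the reduction to single functions. The threshold is established in Section 5, and the optimal lower bound in Section 6.

\section{Statement of the main results}

Throughout, $V\ne\{0\}$ is a closed subspace of the complex space ${\rm L}^2(\R^n)$, consisting of everywhere defined functions and invariant under the shifts $T_mf=f(\cdot-m)$, $m\in\Z^n$. It need not be finitely generated. We write $v\otimes v$ for the operator $f\mapsto\langle f,v\rangle v$, and $\lmax$ for the top of the spectrum. ``With high probability'' means with probability tending to one as $R\to\infty$.

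\subsection{Assumptions and results}
Our standing assumption is condition (A.1) of \cite{FX}. Condition (K) is assumed only in Theorem~\ref{thm:faces}.
\begin{enumerate}
\item[(A.1)] {\bf [Bounded kernel]} There are $v_x\in V$ with $f(x)=\langle f,v_x\rangle$ for all $f\in V$, $x\in\R^n$, and $C_1=\sup_x\|v_x\|_2<\infty$.
\item[(K)] {\bf [Compactness]} The set $\{v_x:x\in[0,1)^n\}$ is relatively compact in $V$.
\end{enumerate}

Let $h(u)=(1+u)\log(1+u)-u$ for $u\ge-1$. For measurable $u:\R^n\to[-1,\infty)$ put $\cE(u)=\int h(u(x))\,dx$. This is the entropy cost of multiplying the sampling density by $1+u$. Define
\begin{equation}\label{eq:nu}
\nu_\pm(t)=\sup\Big\{\pm\int u|f|^2dx:\ f\in V,\ \|f\|_2=1,\ \cE(u)\le t\Big\}.
\end{equation}
By Lemma~\ref{lem:nu} below, $\nu_+$ is an increasing bijection of $[0,\infty)$, and we set
\[
c_V(\nu)=1/\nu_+^{-1}(\nu).
\]

\begin{thm}\label{thm:main}
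Assume {\rm(A.1)}. Let $\delta,\nu>0$ with $\delta+\nu<1$, and let $\epsilon,\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] For every $R>0$, inequality \eqref{eq:samp} holds with probability at least $1-\epsilon$ if
\[
s\ge\frac{C_1^2R^n}{h(\nu)}\log\frac{4\max(4,C_1^2R^n)}{\epsilon}.
\]
\item[(b)] There is $L_0=L_0(V,\nu,\eta)$ such that, for $R\ge1$ and $\log(R^n/\epsilon)\ge L_0$, inequality \eqref{eq:samp} holds with probability at least $1-\epsilon$ if
\[
s\ge(1+\eta)\,c_V(\nu)\,R^n\log(R^n/\epsilon).
\]
\item[(c)] If $1\le s\le(1-\eta)\,c_V(\nu)\,R^n\log R^n$, then \eqref{eq:samp} fails with high probability.
\end{enumerate}
\end{thm}

Part (a) is a short application of known matrix inequalities; the main content lies in (b) and (c). The proofs of (a) and (b) work for any measurable set of the same volume in place of $C_R$.

We next treat the two sides of \eqref{eq:samp} separately. Let $s=s(R)$ and
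\[
t_R=R^n\log(R^n)/s .
\]
With $f$ ranging over the unit vectors of $V_{R,\delta}$, let $a_R$ and $b_R$ be the infimum and supremum of $\frac{R^n}s\sum_j|f(x_j)|^2$. These are the optimal normalized sampling bounds. Also let
\[
D_R^\pm=\sup_f\ \pm\Big(\frac{R^n}{s}\sum_{j=1}^s|f(x_j)|^2-\int_{C_R}|f|^2dx\Big).
\]

\begin{thm}\label{thm:sides}
Assume {\rm(A.1)} and fix $\delta\in(0,1)$. The following limits hold in probability as $R\to\infty$.
\begin{enumerate}
\item[(a)] If $t_R$ is bounded, then $D_R^\pm/\nu_\pm(t_R)\to1$ and $b_R-\nu_+(t_R)\to1$.
\item[(b)] If $s=o(R^n\log R)$, then $a_R\to0$.
\end{enumerate}
\end{thm}

By (b), no fixed positive multiple of $s/R^n$ is a lower sampling bound when $s=o(R^n\log R)$. This confirms the expectation in \cite{BG13}, for every space under consideration.

Part (a) places $a_R$ between $1-\delta-\nu_-(t_R)$ and $1-\nu_-(t_R)$, up to $o(1)$. Its exact limit involves the faces of the cube. Fix $\tau\in[0,1)$ and $t>0$. For $\sigma\in\{-1,0,1\}^n$ let $d(\sigma)$ be the number of zero entries, and put
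\[
O_\sigma=\{x\in\R^n:\sigma_ix_i\le\tau\text{ for all }i\},\qquad t_\sigma=t\,d(\sigma)/n .
\]
Let $\cK\subset\R^2$ be the closed convex hull of $(0,0)$ and of all points
\begin{equation}\label{eq:K}
\Big(\int_{O_\sigma}|f|^2dx,\ \int_{O_\sigma}(1+u)|f|^2dx\Big),\qquad f\in V,\ \|f\|_2=1,\ \cE(u)\le t_\sigma,
\end{equation}
for all $\sigma$. We compare it with the random set
\[
\cK_R=\Big\{\Big(\int_{C_R}|f|^2dx,\ \frac{R^n}s\sum_{j=1}^s|f(x_j)|^2\Big):f\in V,\ \|f\|_2=1\Big\}.
\]

\begin{thm}\label{thm:faces}
Assume {\rm(A.1)} and {\rm(K)}. Let $R\to\infty$ through $2\tau+2\mathbb N$, and let $t_R\to t\in(0,\infty)$. Then $\cK_R\to\cK$ in probability, in the Hausdorff distance. For every $\delta\in(0,1)$,
\[
a_R\to\min\{y_2:(y_1,y_2)\in\cK,\ y_1\ge1-\delta\}\quad\text{in probability}.
\]
For $n=1$ this limit equals $(1-\delta)(1-\nu_-(t))$.
\end{thm}

Condition (K) cannot be omitted here; see Remark~\ref{rem:K}.

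\subsection{Spaces covered by the theorems}
All three theorems apply to the spaces of \cite{FX}, and the decay condition imposed there is not needed.

\begin{prop}
Let $(T_m\varphi_i)$ and $(T_m\widetilde\varphi_i)$, $m\in\Z^n$, $1\le i\le r$, be dual frames of $V$. Assume {\rm(A.1)}, and assume the Plancherel--P\'olya inequality $\sum_{\gamma\in\Gamma}|f(\gamma)|^2\le C\|f\|_2^2$ for all $f\in V$ and all sets $\Gamma$ with one point in each cube $m+[0,1)^n$. Then {\rm(K)} holds.
\end{prop}

\begin{proof}
Taking $f=\varphi_i$ gives $\sum_m\sup_{x\in[0,1)^n}|\varphi_i(x-m)|^2<\infty$. By the Bessel property of the dual frame, the expansion $v_x=\sum_{m,i}\overline{\varphi_i(x-m)}\,T_m\widetilde\varphi_i$ therefore converges uniformly for $x\in[0,1)^n$. Each partial sum ranges over a bounded subset of a finite-dimensional space.
\end{proof}

\begin{exs}\label{exs}
(i) For a unit vector $f$, Jensen's inequality gives $h(\int u|f|^2)\le C_1^2\cE(u)$. Hence $h(\pm\nu_\pm(t))\le C_1^2t$ and $c_V(\nu)\le C_1^2/h(\nu)$. For the space generated by $\varphi=\chi_{[0,1)^n}$, the choice $f=\varphi$, $u=\nu\varphi$ gives equality in the last bound. So the factor $1/h(\nu)$ in Theorem~\ref{thm:main}(a) cannot be lowered.

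(ii) Let $\Lambda=\sup\{\|f\|_4^4:f\in V,\ \|f\|_2=1\}$. Lemma~\ref{lem:nu} gives $c_V(\nu)\sim2\Lambda/\nu^2$ as $\nu\to0$, whereas $C_1^2/h(\nu)\sim2C_1^2/\nu^2$. For functions on $\R$ with spectrum in $[-\frac12,\frac12]$ we have $C_1=1$ and $\sqrt\Lambda=0.8288\ldots$, see \cite[Theorem 1]{SV}. Here matrix concentration overestimates the threshold.

(iii) The faces matter when $n\ge2$. In (i) take $n=2$, $\tau=\frac14$, $t=\frac12$. Then $\sigma=(1,0)$, $f=\varphi$, $u=-\varphi\chi_{O_\sigma}$ give $(\frac14,0)\in\cK$. Thus $a_R\to0$ for $\delta\ge\frac34$, although $\nu_-(\frac12)<1$.
\end{exs}

\section{The localization operator and its sampled version}

Let $\Omega\subset\R^n$ have finite positive measure, and put $\kappa=C_1^2$ and $\rho=s/|\Omega|$. For a finite family $\Pi$ of points of $\Omega$, consider the operators on $V$
\[
A=\int_\Omega v_x\otimes v_x\,dx,\qquad S=\frac1\rho\sum_{x\in\Pi}v_x\otimes v_x .
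\]
Then $\langle Af,f\rangle=\int_\Omega|f|^2$ and $\langle Sf,f\rangle=\rho^{-1}\sum_{x\in\Pi}|f(x)|^2$. In particular $0\le A\le I$ and $\tr A\le\kappa|\Omega|$. For $\Omega=C_R$, the bound $\|S-A\|\le\nu$ implies \eqref{eq:samp} for all $\delta$ at once.

We put $\phi(y)=e^y-1-y$ and recall Young's inequality
\begin{equation}\label{eq:young}
yu\le h(u)+\phi(y),\qquad\text{with equality if }u=e^y-1 .
\end{equation}
The first estimate uses the intrinsic dimension method of Minsker \cite{Mi} and Tropp \cite[Chapter 7]{Tr15}.

\begin{prop}\label{prop:chernoff}
Let $\Pi$ consist of $s$ independent uniform points of $\Omega$, and let $N=\max(4,\kappa|\Omega|)$. For $0<\nu<1$,
\[
\PP\big(\lmax(\pm(S-A))>\nu\big)\le2N\exp\big(-\rho\,h(\pm\nu)/\kappa\big).
\]
\end{prop}

\begin{proof}
Compressing to an increasing sequence of subspaces with dense union, we may assume that the operators are matrices. For independent self-adjoint $X_j$ and fixed self-adjoint $B$, iteration of \cite[Corollary 3.3]{Tr12} gives
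\[
\E\tr\exp\Big(B+\sum X_j\Big)\le\tr\exp\Big(B+\sum\log\E e^{X_j}\Big).
\]
Take $\theta=\log(1\pm\nu)$, $X_j=\frac\theta\kappa v_{x_j}\otimes v_{x_j}$ and $B=-\frac{\theta\rho}\kappa A$. By convexity,
$\log\E e^{X_j}\le\E e^{X_j}-I\le(e^\theta-1)A/(\kappa|\Omega|)$.
So the centered matrix $Y=\frac{\theta\rho}\kappa(S-A)$ satisfies, with $g=\rho\phi(\theta)/\kappa$,
\[
\E\tr\phi(Y)=\E\tr(e^Y-I)\le\tr(e^{gA}-I)\le(e^g-1)\tr A\le Ne^g .
\]
On the event in question, $\tr\phi(Y)\ge\phi(y)$ with $y=|\theta|\rho\nu/\kappa$, and $y-g=\rho h(\pm\nu)/\kappa$ by \eqref{eq:young}. If $y\ge2$, then $\phi(y)\ge e^y/2$ and Markov's inequality applies. If $y<2$, the claimed bound exceeds $8e^{-2}>1$.
\end{proof}

\begin{lemma}\label{lem:nu}
The functions $\nu_\pm$ are nondecreasing, $\nu_-\le\min(1,\nu_+)$, and $\nu_-(t)\to1$ as $t\to\infty$. Moreover,
\[
\nu_\pm(\lambda t)\le\lambda\nu_\pm(t),\quad\nu_+(\lambda t)\ge\sqrt\lambda\,\nu_+(t)\quad(\lambda\ge1),\qquad\nu_\pm(t)\sim\sqrt{2\Lambda t}\quad(t\to0).
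\]
Consequently $\nu_\pm$ are continuous, $\nu_+$ is a bijection of $[0,\infty)$, and $\nu_\pm(t)/\sqrt t$ is bounded above and away from zero on each interval $(0,t_0]$.
\end{lemma}

\begin{proof}
In \eqref{eq:nu} we may assume $\pm u\ge0$. Convexity gives $h(u/\lambda)\le h(u)/\lambda$. The function $h(u)/u^2=\int_0^1\frac{1-r}{1+ru}dr$ is decreasing, so $h(\sqrt\lambda u)\le\lambda h(u)$ for $u\ge0$, and $h(u)\le h(-u)$ for $0\le u\le1$. This proves the inequalities. Taking $u=-\chi_Q$ for large cubes $Q$ shows that $\nu_-(t)\to1$.

Inequality \eqref{eq:young} with $y=\pm\theta|f|^2$ gives $\nu_\pm(t)\le t/\theta+\theta\Lambda e^{\theta\kappa}/2$, and we choose $\theta=\sqrt{2t/\Lambda}$. For the matching lower bound use, with a large cube $Q$ and $\theta\to0$,
\begin{equation}\label{eq:smallu}
u=\pm\theta|f|^2\chi_Q,\qquad\pm\int u|f|^2=\theta\int_Q|f|^4,\qquad\cE(u)\sim\frac{\theta^2}2\int_Q|f|^4 .\qedhere
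\end{equation}
\end{proof}

By truncating and shrinking $u$, the integrals in \eqref{eq:nu} and \eqref{eq:K} can be approximated using bounded $u$ of bounded support for which the entropy constraint is strict, provided that its right-hand side is positive.

From now on $\Pi$ is a Poisson process on $\Omega$ with intensity $\rho$. The following standard remark transfers results back to $s$ independent points. Suppose that an event is preserved under adding points, or under removing points, with $\rho$ held fixed in the definition of $S$. Since the Poisson law of mean $s\in\mathbb N$ has median $s$, conditioning on the number of points gives
\begin{equation}\label{eq:depois}
\PP(\text{event for $s$ independent points})\le2\,\PP(\text{event for }\Pi).
\end{equation}
This applies to $\{D^\pm_R>y\}$, to $\{\lmax(B\pm S)>y\}$ with deterministic $B$, and to their complements.

\begin{lemma}\label{lem:single}
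Let $f\in V$, $t>0$ and $y_0=\sup\{\pm\int_\Omega u|f|^2:\cE(u)\le t\}$. Then
\[
\PP\big(\pm\langle(S-A)f,f\rangle>y_0\big)\le e^{-\rho t}.
\]
\end{lemma}

\begin{proof}
Let $Y=\pm\langle(S-A)f,f\rangle$. For $\theta>0$ put $u_\theta=(e^{\pm\theta|f|^2}-1)\chi_\Omega$ and $y_\theta=\pm\int u_\theta|f|^2$. By \eqref{eq:young},
\[
\log\E e^{\rho\theta Y}=\rho\int_\Omega\phi(\pm\theta|f|^2)=\rho\big(\theta y_\theta-\cE(u_\theta)\big).
\]
Hence $\PP(Y>y)\le\exp(-\rho\theta(y-y_\theta)-\rho\cE(u_\theta))$. If $\cE(u_\theta)=t$ for some $\theta$, then $y_\theta\le y_0$ and we are done. Otherwise, by continuity, $\cE(u_\theta)<t$ and $y_\theta\le y_0$ for all $\theta$. Letting $\theta\to\infty$ then gives $\PP(Y>y)=0$ for every $y>y_0$.
\end{proof}

\section{Reduction to single functions}

Fix $t_0,\eta>0$. Let $L$ be a parameter with $\log|\Omega|\le L\le t_0\rho$, and put $t=L/\rho$. We study
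\begin{equation}\label{eq:H}
H=\pm t^{-1/2}(S-A)+B,
\end{equation}
where $B\le0$ is a bounded deterministic operator. In this section, constants and the meaning of ``$L$ large'' depend only on $\kappa,t_0,\eta$ and a bound for $\|B\|$. Shift invariance is not used.

\begin{thm}\label{thm:red}
For $L$ large,
\[
\PP\big(\lmax(H)\ge4\eta\big)\le C|\Omega|\sup_{f\in V}\PP\big(\langle Hf,f\rangle>0\big)+Ce^{-2L}.
\]
\end{thm}

The proof has two steps. We first show that a large eigenvalue must be visible from one of the vectors $v_x$. We then show that a corresponding test function can be computed from a negligible part of the sample, so that it is independent of the rest. The first step is an integration by parts in the spirit of Stein's method for matrices \cite{MJCFT}. The second combines the power method with Maurey's empirical method \cite{Pi}.

Let $\mu_x$ be the spectral measure of $H$ at $v_x$. Its mass is at most $\kappa$.

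\begin{lemma}\label{lem:loc}
There is $c_0=c_0(t_0)>0$ such that, with $\gamma=c_0\min(\eta,\eta^2)$ and $E_x=\{\mu_x((\eta,\infty))>\gamma\}$, we have for $L$ large
\[
\PP\big(\lmax(H)\ge4\eta\big)\le C\int_\Omega\PP(E_x)\,dx+Ce^{-3L}.
\]
\end{lemma}

\begin{proof}
Adding the point $x$ to $\Pi$ changes $H$ to $H'=H\pm\omega\,v_x\otimes v_x$, where $\omega=\sqrt t/L$. Let $\mu'_x$ be the spectral measure of $H'$ at $v_x$. For $F\in C^1(\R)$, with divided difference $F[y,z]=(F(y)-F(z))/(y-z)$,
\begin{equation}\label{eq:rankone}
\int F\,d\mu_x'-\int F\,d\mu_x=\pm\omega\iint F[y,z]\,d\mu'_x(y)\,d\mu_x(z).
\end{equation}
For monomials this follows from $(H')^k-H^k=\sum_{i<k}(H')^i(H'-H)H^{k-1-i}$. The general case follows by polynomial approximation in $C^1$ on a compact interval.

Choose a nondecreasing $\zeta\in C^1(\R)$ with $\zeta=0$ on $(-\infty,3\eta]$, $\zeta=1$ on $[4\eta,\infty)$ and $\zeta'\le2/\eta$. Applying \eqref{eq:rankone} to $\zeta(\cdot+2\eta)$ shows that outside $E_x$, for $L$ large,
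\begin{equation}\label{eq:muprime}
\mu'_x((2\eta,\infty))\le\gamma+2\omega\kappa^2/\eta\le2\gamma .
\end{equation}

Now take $F=\zeta^{L+1}$ and $\theta=220L/\eta$. Then $0\le F'\le(4L/\eta)\zeta^L\le\theta$. Distinguishing the cases $\zeta\ge e^{-4}$ and $\zeta<e^{-4}$, we also get $F'\le\theta(F+e^{-4L})$. We use the mean value theorem if $y,z>2\eta$, and the vanishing of $F$ below $3\eta$ otherwise, to obtain
\[
0\le F[y,z]\le\frac{F(y)+F(z)}\eta+\theta\,\mathbf 1_{\{y,z>2\eta\}}\big(F(y)+F(z)+e^{-4L}\big).
\]
Put $\psi_x=\int F\,d\mu_x$ and $\psi'_x=\int F\,d\mu'_x$. In \eqref{eq:rankone}, use the last bound and \eqref{eq:muprime} outside $E_x$, and $F[y,z]\le\theta$ on $E_x$. This gives
\[
|\psi'_x-\psi_x|\le\sqrt t\,\big(a(\psi_x+\psi'_x)+C(\mathbf 1_{E_x}+e^{-4L})\big),\qquad a=\frac\kappa{\eta L}+\frac{440\gamma}\eta .
\]
For $c_0$ small and $L$ large we have $4a\le\eta$ and $2a\sqrt{t_0}\le1$. Since $\psi_x+\psi_x'\le2\psi_x+|\psi'_x-\psi_x|$, it follows that
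\begin{equation}\label{eq:psi}
|\psi'_x-\psi_x|\le\sqrt t\,\big(\eta\psi_x+2C(\mathbf 1_{E_x}+e^{-4L})\big).
\end{equation}

As $H-B$ is trace class and $B\le0$, the operator $F(H)$ has finite rank, and
\[
3\eta\tr F(H)\le\tr\big((H-B)F(H)\big)\le t^{-1/2}(\tr S+\tr A).
\]
In particular $\E\tr F(H)<\infty$. The Mecke formula \cite[Chapter 4]{LP} states that $\E\sum_{x\in\Pi}g(x,\Pi)=\rho\int_\Omega\E g(x,\Pi+\delta_x)\,dx$ for $g\ge0$. It yields $\E\tr(SF(H))=\int_\Omega\E\psi'_x\,dx$. Furthermore $\int_\Omega\psi_x\,dx=\tr(AF(H))\le\tr F(H)$. So by \eqref{eq:psi},
\[
3\eta\,\E\tr F(H)\le t^{-1/2}\int_\Omega\E|\psi'_x-\psi_x|\,dx\le\eta\,\E\tr F(H)+2C\int_\Omega\big(\PP(E_x)+e^{-4L}\big)dx .
\]
It remains to note that $|\Omega|\le e^L$, and that $\tr F(H)\ge1$ if $\lmax(H)\ge4\eta$.
\end{proof}

Apply the lemma once with $B=0$, both signs, and $\eta$ so large that $\gamma\ge\kappa$. Then every $E_x$ is empty. We obtain $M_0=M_0(\kappa,t_0)$ such that
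\begin{equation}\label{eq:G}
G=\{\|S-A\|\le M_0\sqrt t\}\quad\text{satisfies}\quad\PP(G^c)\le Ce^{-3L}.
\end{equation}
Return to the given $\eta$ and $B$, and fix a constant $M\ge M_0+\|B\|$. On $G$ we have $\|H\|\le M$ and $\|S\|\le C$. Fix an integer $k$ with $\eta\gamma(1+\eta/M)^{2k}\ge1+M\kappa$, and let
\[
w_x=(I+H/M)^kv_x .
\]
On $E_x\cap G$ we then have $\|w_x\|_2\le2^kC_1$ and
\begin{equation}\label{eq:power}
\langle Hw_x,w_x\rangle=\int y(1+y/M)^{2k}d\mu_x(y)\ge\eta\gamma(1+\eta/M)^{2k}-M\kappa\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $p=\sup_f\PP(\langle Hf,f\rangle>0)$. By Lemma~\ref{lem:loc} and \eqref{eq:G}, it suffices to show that $\PP(E_x\cap G)\le2p+Ce^{-3L}$.

Put $q=L^{-1/2}$. For each $i=1,\dots,k$, give each point of $\Pi$ the mark $i$ with probability $q$, all choices being independent. Let $H_i$ be defined by \eqref{eq:H} with $S$ replaced by $(q\rho)^{-1}\sum v_y\otimes v_y$, summed over the points with mark $i$. Set
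\[
g=(I+H_k/M)\cdots(I+H_1/M)v_x .
\]
Given $\Pi$, the $H_i$ are independent with mean $H$. On $G$, for every fixed vector $f$,
\[
\E\big(\|(H_i-H)f\|_2^2\mid\Pi\big)\le\frac{\kappa}{tq\rho^2}\sum_{y\in\Pi}|f(y)|^2=\frac\kappa{qL}\langle Sf,f\rangle\le CL^{-1/2}\|f\|_2^2 .
\]
Induction on the number of factors gives $\E(\|g-w_x\|_2^2\mid\Pi)\le CL^{-1/2}$ on $G$.

A point carries at least one mark with probability $q'=1-(1-q)^k\le kq$. Delete all marked points, and add an independent Poisson process of intensity $q'\rho$. By the marking theorem \cite[Chapter 5]{LP}, the resulting process has the law of $\Pi$ and is independent of the marked points and their marks, hence of $g$. The corresponding operator $\widetilde H$ therefore satisfies
\begin{equation}\label{eq:indep}
\PP\big(\langle\widetilde Hg,g\rangle>0\big)\le p,\qquad\PP\big(\|\widetilde H\|>M\big)\le Ce^{-3L}.
\end{equation}
Given $\Pi$, the vector $w_x$ is fixed and $\widetilde H-H$ has mean $\mp q't^{-1/2}(S-A)$. Adding squared mean and variance, we find on $G$
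\[
\E\big(\|(\widetilde H-H)w_x\|_2^2\mid\Pi\big)\le(q'M_0)^2\|w_x\|_2^2+\frac{\kappa q'}L\langle(S+A)w_x,w_x\rangle\le C/L .
\]
Thus on $E_x\cap G$, with conditional probability at least $\frac12$, both $\|g-w_x\|_2$ and $\|(\widetilde H-H)w_x\|_2$ are at most $L^{-1/8}$. If in addition $\|\widetilde H\|\le M$, then \eqref{eq:power} gives $\langle\widetilde Hg,g\rangle\ge1-CL^{-1/8}>0$. By \eqref{eq:indep}, $\frac12\PP(E_x\cap G)\le p+Ce^{-3L}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sides}}

The upper estimates follow by combining Theorem~\ref{thm:red} with Lemma~\ref{lem:single}.

\begin{prop}\label{prop:upper}
Given $t_0,\eta>0$ there is $L_0$ with the following property. Let $|\Omega|\ge1$, $0<\epsilon<1$, $L=\log(|\Omega|/\epsilon)\ge L_0$ and $t=L/\rho\le t_0$. Then for $s$ independent uniform points of $\Omega$, with probability at least $1-\epsilon$,
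\[
-(1+\eta)\nu_-(t)I\le S-A\le(1+\eta)\nu_+(t)I .
\]
\end{prop}

\begin{proof}
In the Poisson model take $B=-(1+\eta)t^{-1/2}\nu_\pm(t)I$, which is uniformly bounded by Lemma~\ref{lem:nu}. Since $\nu_\pm((1+\eta)t)\le(1+\eta)\nu_\pm(t)$, Lemma~\ref{lem:single} gives $\PP(\langle Hf,f\rangle>0)\le e^{-(1+\eta)L}$ for all $f$. By Theorem~\ref{thm:red},
\[
\PP\big(\lmax(\pm(S-A))\ge(1+\eta)\nu_\pm(t)+4\eta\sqrt t\big)\le C\epsilon e^{-\eta L}+Ce^{-2L}\le\epsilon/4
\]
for $L$ large, because $e^{-L}\le\epsilon$. Now use $\sqrt t\le C\nu_\pm(t)$ to rescale $\eta$, and apply \eqref{eq:depois}.
\end{proof}

For the lower estimates we show, by a change of measure, that every affordable perturbation of the density occurs somewhere. From here on $\Omega=C_R$.

\begin{lemma}\label{lem:plant}
Fix a unit vector $f\in V$, a bounded measurable set $Q$ and $\eta\in(0,1)$. Let $u=u_R\ge-1$ be uniformly bounded and vanish outside $Q$. Let $\cM=\cM_R\subset\Z^n$ be finite and such that the sets $m+Q$, $m\in\cM$, are disjoint subsets of $C_R$. Suppose that $\ell=\log|\cM|\to\infty$ and $\rho\cE(u)\le(1-\eta)\ell$. Then with high probability some $m\in\cM$ satisfies
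\[
\Big|\langle(S-A)T_mf,T_mf\rangle-\int u|f|^2\Big|\le2\ell^{1/4}\rho^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\langle(S-A)T_mf,T_mf\rangle=Y_m+Z_m$, where $Y_m$ is the centered contribution of $m+Q$ and $Z_m$ that of the rest of $C_R$. Put $r=\ell^{1/4}\rho^{-1/2}$ and $U_m=\{|Y_m-\int u|f|^2|\le r\}$.

Let $\mathbb Q$ be the law of the Poisson process of intensity $\rho(1+T_mu)$. Under $\mathbb Q$, the variable $Y_m$ has mean $\int u|f|^2$ and variance $O(1/\rho)$. Also under $\mathbb Q$,
\[
\log\frac{d\mathbb Q}{d\PP}=\sum_{x\in\Pi}\log(1+u(x-m))-\rho\int u
\]
has mean $\rho\cE(u)$ and variance $\rho\int(1+u)\log^2(1+u)\le C\rho\cE(u)\le C\ell$. By Chebyshev's inequality, with $\mathbb Q$-probability at least $\frac12$ for large $R$, the event $U_m$ occurs and $d\mathbb Q/d\PP\le|\cM|^{1-\eta/2}$. Hence $\PP(U_m)\ge\frac12|\cM|^{-1+\eta/2}$.

The events $U_m$ are independent. So the number $W$ of those that occur has $\E W\to\infty$, and $W\ge\frac12\E W$ with high probability. Each $Z_m$ is independent of $U_m$ and has variance at most $\kappa/\rho$. Thus the expected number of $m$ for which $U_m$ occurs and $|Z_m|>r$ is at most $\kappa\ell^{-1/2}\E W$. By Markov's inequality, this number is smaller than $W$ with high probability.
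\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sides}]
(a) Proposition~\ref{prop:upper}, with $\epsilon$ fixed but arbitrarily small, and Lemma~\ref{lem:nu} show that $D_R^\pm\le(1+\eta)\nu_\pm(t_R)$ with high probability, for every $\eta>0$.

For the converse we may use the Poisson model, by \eqref{eq:depois}, and pass to a subsequence with $t_R\to t$. There are $f$, $Q$ and uniformly bounded $u_R$ vanishing outside $Q$ such that, for large $R$,
\[
\limsup\cE(u_R)/t_R<1,\qquad\pm\int u_R|f|^2\ge(1-\eta)\nu_\pm(t_R).
\]
Indeed, for $t>0$ take a fixed near-optimizer in \eqref{eq:nu}, and for $t=0$ use \eqref{eq:smallu}. Let $\cM=J\Z^n\cap C_{R/2}$ with a fixed integer $J>\operatorname{diam}Q$. Then $\ell=\log R^n+O(1)$ and $\rho=t_R^{-1}\log R^n$, so Lemma~\ref{lem:plant} applies, with error $o(\sqrt{t_R})=o(\nu_\pm(t_R))$. For large $R$ all $T_mf$, $m\in\cM$, lie in $V_{R,\delta}$. Hence $D_R^\pm\ge(1-2\eta)\nu_\pm(t_R)$ with high probability.

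Finally, $1-\delta'+D_R^+(\delta')\le b_R\le1+D_R^+(\delta)$ for every $\delta'\in(0,\delta)$, where the argument indicates the concentration level. This gives the limit of $b_R$.

(b) Write $a_R(s)$ to indicate the sample size. Fix $t>0$ and let $J=\lceil t_R/t\rceil$, so that $t_R/J\to t$. Splitting $Js$ samples into $J$ groups shows that $a_R(Js)$ is at least the average of $J$ copies of $a_R(s)$. By concavity of $\min(\cdot,1)$, the inequality $a_R\le1-D_R^-$ and part (a),
\[
\limsup\E\min(a_R(s),1)\le\limsup\E\min(a_R(Js),1)\le1-\nu_-(t).
\]
Now let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Proposition~\ref{prop:chernoff}, since $h(-\nu)\ge h(\nu)$.

Let $t^*=1/c_V(\nu)$. In (b) we have $t=\log(R^n/\epsilon)/\rho\le t^*/(1+\eta)$, so $\nu_-(t)\le\nu_+(t)\le\nu/\sqrt{1+\eta}$ by Lemma~\ref{lem:nu}. Proposition~\ref{prop:upper}, with $\sqrt{1+\eta}$ in place of $1+\eta$, gives $\|S-A\|\le\nu$ with probability at least $1-\epsilon$.

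In (c) we may assume that $t_R\to t\in(t^*,\infty]$. By Theorem~\ref{thm:sides}, $b_R\to1+\nu_+(t)>1+\nu$ if $t$ is finite, and $a_R\to0<1-\delta-\nu$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{thm:faces}}

The set $\cK_R$ is the numerical range of $A+iS$. It is convex by the Toeplitz--Hausdorff theorem, and bounded in probability by Proposition~\ref{prop:upper}. So it suffices to prove convergence of the support functions in a dense set of directions, namely that for each $\alpha\in\R$ and each sign,
\begin{equation}\label{eq:support}
\lmax(\alpha A\pm S)\to p:=\max_{y\in\cK}(\alpha y_1\pm y_2)\quad\text{in probability}.
\end{equation}
The limit of $a_R=\inf\{y_2:y\in\cK_R,\ y_1\ge1-\delta\}$ then follows. Indeed $(1,1)\in\cK$, so each point of $\cK$ with $y_1\ge1-\delta$ is a limit of points of $\cK$ with $y_1>1-\delta$. For $n=1$, the points \eqref{eq:K} with $\sigma\ne0$ lie on the diagonal, so $\cK$ is the triangle with vertices $(0,0)$ and $(1,1\pm\nu_\pm(t))$. This gives the last assertion of the theorem.

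By \eqref{eq:depois} we may prove \eqref{eq:support} in the Poisson model. Put $m_\sigma=(R/2-\tau)\sigma\in\Z^n$, and note that $C_R-m_\sigma\subset O_\sigma$.

\medskip\noindent\emph{Step 1: the lower bound.}
Since $\alpha A\pm S$ is compact and $\dim V=\infty$, we have $\lmax(\alpha A\pm S)\ge0$. It remains to show that each point \eqref{eq:K} is approximated by $\cK_R$ with high probability. If $d(\sigma)=0$, then $u=0$, and we apply Chebyshev's inequality to $T_{m_\sigma}f$. Otherwise we may assume that $u$ is bounded, vanishes outside a bounded set $Q\subset O_\sigma$, and has $\cE(u)<t_\sigma$. With an integer $J>\operatorname{diam}Q$, let
\[
\cM=m_\sigma+\{m\in J\Z^n\cap C_{R/2}:m_i=0\text{ whenever }\sigma_i\ne0\}.
\]
Then $\log|\cM|=d(\sigma)\log R+O(1)$ and $\rho t_\sigma\sim d(\sigma)\log R$. Also $\langle AT_mf,T_mf\rangle\to\int_{O_\sigma}|f|^2$ uniformly for $m\in\cM$. Lemma~\ref{lem:plant} gives the claim.

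\medskip\noindent\emph{Step 2: finitely many test functions.}
Fix $\eta>0$, let $L=\log R^n$ and $t_0=2t$, and consider
\[
H=t_R^{-1/2}\big(\alpha A\pm S-(p+\eta)I\big).
\]
As $(0,0),(1,1)\in\cK$, we have $(\alpha\pm1)A\le pI$. So $H$ has the form \eqref{eq:H}, with $t_R$ in place of $t$ and with uniformly bounded $B\le0$. We use $G$, $E_x$ and $w_x$ from Section 4.

For $x\in C_R$ let $m=m(x)\in\Z^n$ be given by $x\in m+[0,1)^n$. Call a family of random vectors $g_{R,x}$ \emph{localized} if for every $\xi>0$ there is a finite set $\cF\subset V$, independent of $R$ and $x$, such that
\[
\PP\big(G\cap\{\operatorname{dist}(g_{R,x},T_m\cF)>\xi\}\big)=O(e^{-3L})\quad\text{uniformly in }x .
\]
We claim that $w_x$ is localized. By (K), $v_x$ is localized, and the property is preserved by linear combinations with bounded coefficients. So it suffices to show that $S$ and $A$ preserve it. Both are bounded on $G$, so we need only treat $ST_mg$ and $AT_mg$ for a fixed $g\in V$.

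Since $T_{-j}g\to0$ weakly as $|j|\to\infty$, condition (K) implies that $g(y+j)=\langle T_{-j}g,v_y\rangle\to0$ uniformly for $y\in[0,1)^n$. Choose a cube $Q$ with $|g|^2\le\xi$ outside $Q$ and $\int_{Q^c}|g|^2\le\xi$. Split
\[
ST_mg=\rho^{-1}\sum_{y\in\Pi}g(y-m)v_y
\]
according to whether $y\in m+Q$. The part from outside $m+Q$ has squared norm at most $\|S\|Y$, where $Y=\rho^{-1}\sum_{y\in\Pi\setminus(m+Q)}|g(y-m)|^2$. As $\E e^{\rho Y/\xi}\le e^{2\rho}$, we have $Y\le(2+3t_0)\xi$ except with probability $e^{-3L}$. In the same way, $m+Q$ contains at most $(2|Q|+3t_0)\rho$ points, except with probability $e^{-3L}$. The other part then lies in the $T_m$-shift of a fixed multiple of the closed absolutely convex hull of $\{v_y:y\in Q\}$. This hull is compact by (K), so it has a finite $\xi$-net. The same splitting applies to $AT_mg=\int_{C_R}g(y-m)v_y\,dy$, without exceptional events. As $\xi$ is arbitrary, the claim follows.

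By \eqref{eq:power}, on $E_x\cap G$ every vector $g$ close enough to $w_x$ has $\langle Hg,g\rangle>0$. Lemma~\ref{lem:loc} and \eqref{eq:G} now provide a fixed finite set $\cF$ of unit vectors such that
\begin{equation}\label{eq:union}
\PP\big(\lmax(H)\ge4\eta\big)\le C\sum_m\sum_{g\in\cF}\PP\big(\langle HT_mg,T_mg\rangle>0\big)+o(1),
\end{equation}
where $m$ runs over the lattice points for which $m+[0,1)^n$ meets $C_R$.

\medskip\noindent\emph{Step 3: counting by faces.}
Choose $\xi>0$ with $(|\alpha|+1)\xi+\nu_\pm(\xi)\le\eta$. Then choose $r$ so that each $g\in\cF$ has energy at most $\xi$ outside $[-r,r]^n$. Assign to $m$ the type $\sigma$ with $\sigma_i=\operatorname{sign}m_i$ if $|m_i|\ge R/2-r$, and $\sigma_i=0$ otherwise. The sum \eqref{eq:union} contains $O(R^{d(\sigma)})$ points of type $\sigma$.

For such $m$ and $g\in\cF$, put $f=T_{m-m_\sigma}g$ and $\Omega'=C_R-m_\sigma$. For $R>2r$, the energy of $f$ in $O_\sigma\setminus\Omega'$ is at most $\xi$. By Lemma~\ref{lem:single}, except with probability $e^{-\rho(t_\sigma+\xi)}$,
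\[
\langle(\alpha A\pm S)T_mg,T_mg\rangle\le(\alpha\pm1)\int_{\Omega'}|f|^2+\sup\Big\{\pm\int_{\Omega'}u|f|^2:\cE(u)\le t_\sigma+\xi\Big\}.
\]
We may take $u=0$ outside $\Omega'$. With $\lambda=t_\sigma/(t_\sigma+\xi)$, convexity gives $\cE(\lambda u)\le t_\sigma$ and $\cE((1-\lambda)u)\le\xi$. So the right-hand side is at most $p+(|\alpha|+1)\xi+\nu_\pm(\xi)\le p+\eta$. Therefore
\[
\PP\big(\langle HT_mg,T_mg\rangle>0\big)\le e^{-\rho(t_\sigma+\xi)}=R^{-d(\sigma)-n\xi/t+o(1)},
\]
and \eqref{eq:union} tends to zero. Thus $\lmax(\alpha A\pm S)\le p+\eta+4\eta\sqrt{t_0}$ with high probability. Together with Step 1 this proves \eqref{eq:support}.\hfill$\Box$

\begin{rem}\label{rem:K}
Theorem~\ref{thm:faces} is false under (A.1) alone. Let $n=1$, $\tau=0$, $t=\frac12$, and let $I_k=[\frac1{k+1},\frac1k)$, of length $l_k$. Let $V$ be the closed span of the functions $\sum_mc_m\chi_{I_k+m}$, where $k\ge1$ and the Fourier series of $c\in\ell^2(\Z)$ is supported in $[-l_k/2,l_k/2]$. Then (A.1) holds with $C_1=1$. By Example~\ref{exs}(i) we can fix $\eta>0$ with $2\eta<1-\nu_-(\frac12)$.

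Functions with spectrum in $[-\frac12,\frac12]$ have dense restrictions in ${\rm L}^2(-\infty,0)$, because a nonzero Hardy function cannot vanish on an interval. So there is such a function $g$ with $\|g\|_2=1$ and $\int_{-\infty}^{-1/10}|g|^2<\eta y_1$, where $y_1=\int_{-\infty}^0|g|^2$. For $R^{1/4}\le k\le2R^{1/4}$ let
\[
f_k=\sum_mg\big(l_k(m-R/2)\big)\chi_{I_k+m}.
\]
These are unit vectors of $V$ with disjoint supports, and $\langle Af_k,f_k\rangle\to y_1$ uniformly. The intervals $I_k+m$ with $-\frac1{10}\le l_k(m-R/2)<0$ contain no point of $\Pi$ with probability $R^{-1/5+o(1)}$. Independently, by Markov's inequality, the other intervals contribute at most $2\eta y_1$ to $\langle Sf_k,f_k\rangle$ with probability at least $\frac12$. Different $k$ are independent, so with high probability $\langle Sf_k,f_k\rangle\le2\eta y_1$ for some $k$. By \eqref{eq:depois} the same holds for $s$ independent points. The corresponding point of $\cK_R$ stays at a positive distance from the triangle $\cK$.
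\end{rem}

\end{document}
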